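\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cls}[1]{\ensuremath{\mathrm{#1}}}
\newcommand{\AC}{\cls{AC^0}}
\newcommand{\TC}{\cls{TC^0}}
\newcommand{\FO}{\cls{FO}}
\newcommand{\MAJ}{\cls{MAJ}}
\newcommand{\CFL}{\cls{CFL}}
\newcommand{\DCFL}{\cls{DCFL}}
\newcommand{\LOGCFL}{\cls{LOGCFL}}
\newcommand{\LOGSPACE}{\cls{LOGSPACE}}
\newcommand{\DLOGTIME}{\cls{DLOGTIME}}
\newcommand{\ALOGTIME}{\cls{ALOGTIME}}
\newcommand{\ALIN}{\cls{ALINTIME}}
\newcommand{\LinH}{\cls{LinH}}
\newcommand{\DSP}{\ensuremath{\mathrm{DSPACE}(n)}}
\newcommand{\NSP}{\ensuremath{\mathrm{NSPACE}(n)}}
\newcommand{\PH}{\cls{PH}}
\newcommand{\CH}{\cls{CH}}
\newcommand{\PSPACE}{\cls{PSPACE}}
\newcommand{\arb}{\mathbf{arb}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\copies}{\mathrm{copies}}
\newcommand{\frA}{\mathfrak{A}}

\begin{document}

\title{How Uniform Are the Context-Free Languages in \AC?}
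\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Every regular language in \AC{} has \DLOGTIME-uniform \AC{} circuits. McKenzie, Thomas and Vollmer proposed to treat membership in any formal language class as a uniformity condition, and left open what this condition amounts to for the context-free languages. We exhibit a \emph{deterministic} context-free language in \AC{} that is not in \DLOGTIME-uniform \AC{} unless $\PH=\PSPACE$, and not even in \DLOGTIME-uniform \TC{} unless $\CH=\PSPACE$.

We prove two unconditional theorems. Every tally language in \ALOGTIME{} reduces to a deterministic context-free language with \ALOGTIME-uniform \AC{} circuits. Every language in \LOGCFL{} is equivalent, under \DLOGTIME-uniform \AC{} reductions, to a context-free language. As a result, comparing uniform versions of \AC{} on the context-free languages is equivalent to classical open problems about linear time and space.
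\end{abstract}

\section{Introduction}

A circuit family may treat each input length in its own way, whereas an automaton is one finite object. When a language has both small circuits and an automaton, one hopes to read the circuits off the automaton. For finite automata and \AC{} this is possible. Barrington, Compton, Straubing and Th\'erien \cite{bcst} proved that
\[
\FO[\arb]\cap\cls{REG}=\FO[\mathbf{reg}],
\]
so that arbitrary numerical predicates define no more regular languages than the regular predicates do. Straubing \cite{str} conjectures the same in the presence of modular quantifiers.

McKenzie, Thomas and Vollmer \cite{mtv} turned this phenomenon into a definition. They regard the intersection of a non-uniform circuit class with a language class $\mathcal L$ as \emph{extensionally uniform}. Their \emph{Uniformity Duality Property} says that this intersection is captured by numerical predicates drawn from $\mathcal L$. Their main test case is $\AC\cap\CFL$. They show that the context-free numerical predicates generate exactly $\FO[<,+]$, and that $\AC\cap\CFL\not\subseteq\FO[<,+]$.

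Their counterexample comes from the refutation of the Crane Beach Conjecture \cite{bilst}. It lies in $\F O[<,+,\times]$, so it is still uniform in the usual sense. They suggest a comparison with $\FO[<,+,\times]$, and they close by proposing to study the context-free languages in different uniform versions of \AC{} and in \TC. Later work on subclasses found uniform circuits. The visibly counter languages in \AC{} are definable in $\FO[<,+]$ \cite{kll}. G\"oller and Grosshans \cite{gg} extended that analysis to the visibly pushdown languages, up to an unresolved family of one-turn languages. This leads to three questions.
\begin{enumerate}
\item Does every context-free language in \AC{} have \DLOGTIME-uniform circuits?
\item Which numerical predicates do these languages need?
\item Are the deterministic context-free languages better behaved?
\end{enumerate}

We obtain the following results. Here \LinH{} is the linear time hierarchy, \ALIN{} is alternating linear time, \CH{} is the counting hierarchy, and reductions are computed in \DLOGTIME-uniform \AC.
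\begin{itemize}
\item Every language in \LOGCFL{} is equivalent to a context-free language (Theorem~\ref{thm:cfl}). Up to reductions, therefore, $\AC\cap\CFL$ is all of $\AC\cap\LOGCFL$. The same holds for $\TC\cap\CFL$ and for the class $\cls{NC^1}\cap\CFL$ studied in \cite{ijr}.
\item Every tally language in \ALOGTIME{} reduces to a deterministic context-free language in \ALOGTIME-uniform \AC{} (Theorem~\ref{thm:dcfl}). This is the main construction.
\item Hence some language in $\AC\cap\DCFL$ is outside $\FO[<,+,\times]$ unless $\PH=\PSPACE$, and outside $\FO{+}\MAJ[<,+,\times]$ unless $\CH=\PSPACE$ (Corollary~\ref{cor:main}).
\item \ALOGTIME-uniform and \DLOGTIME-uniform \AC{} contain the same deterministic context-free languages iff $\ALIN=\LinH$. Logspace-uniform and \DLOGTIME-uniform \AC{} contain the same context-free languages iff $\DSP=\LinH$ (Corollary~\ref{cor:exact}).
\end{itemize}
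The separations are conditional. Section~\ref{sec:limits} shows that any unconditional negative answer to the first question would separate \LinH{} from a level of the exponential hierarchy.

Theorem~\ref{thm:cfl} combines two known ideas. One is Hartmanis's observation that invalid computations form a context-free language \cite{har}, which also underlies the counterexample in \cite{mtv}. The other is the description of \LOGCFL{} by Lautemann, McKenzie, Schwentick and Vollmer \cite{lmsv}. The use of tally languages to scale between complexity classes goes back to Book \cite{book}.

Invalid computations are not available deterministically. A deterministic pushdown automaton can check only part of a computation, and it cannot react to errors in the rest. We let a hidden value $h\in\{1,\dots,5\}$, obtained by multiplying permutations, decide which part is checked. The checks are arranged so that \emph{any two} values of $h$ together verify a whole computation of a small machine, and this computation dictates the permutations. On each stretch of the input, one of two things then happens. Either the errors rule out all but one value, and a circuit can read off $h$. Or the permutations come from one of polynomially many computations, and a circuit can look up their product in a table. The table is the only non-uniform ingredient.

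After the preliminaries, Sections~\ref{sec:cfl} and~\ref{sec:dcfl} treat the nondeterministic and the deterministic case. Section~\ref{sec:duality} draws the consequences for uniformity, Section~\ref{sec:limits} discusses their limits, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}

\subsection{Complexity Theory}

Circuit classes are non-uniform unless we say otherwise. \LOGCFL{} is the closure of \CFL{} under logspace reductions. We have
\[
\LinH\subseteq\ALIN\subseteq\DSP\subseteq\NSP,
\]
and none of these inclusions is known to be strict. For $A\subseteq\{0,1\}^\star$, let $\un(A)$ be the set of words $1^N$ such that $N$ has binary expansion $1u$ with $u\in A$. Then $\un(A)$ is in \ALOGTIME, \LOGSPACE{} or \cls{NL} iff $A$ is in \ALIN, \DSP{} or \NSP, respectively.

\subsection{First-Order Logic}

We use first-order logic over words, with the notation of \cite{mtv,str}. Recall that $\FO[\arb]=\AC$, and that $\FO[<,+,\times]$ and $\FO{+}\MAJ[<,+,\times]$ are the \DLOGTIME-uniform versions of \AC{} and \TC{} \cite{bis}.

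A relation on the natural numbers is definable in $\FO[<,+,\times]$ iff its binary encoding is in \LinH{} \cite{wra,ag}. In particular, $\un(A)\in\FO[<,+,\times]$ iff $A\in\LinH$. If $\un(A)\in\FO{+}\MAJ[<,+,\times]$, then $A\in\CH$, because each quantifier ranges over strings of $O(\log N)$ bits.

\begin{definition}
For a complexity class $\mathcal K$, let $\U(\mathcal K)$ be the class of languages definable in first-order logic with $<,+,\times$ and numerical predicates whose binary encodings are in $\mathcal K$.
\end{definition}

Thus $\U(\LinH)$, $\U(\ALIN)$, $\U(\DSP)$ and $\U(\NSP)$ are the \DLOGTIME-, \ALOGTIME-, logspace- and \cls{NL}-uniform versions of \AC. For these four classes, $A\in\mathcal K$ implies $\un(A)\in\U(\mathcal K)$.

We write $A\le B$ if $A$ many-one reduces to $B$ by a polynomially bounded function whose length and letters are definable in $\FO[<,+,\times]$. Two languages are \emph{equivalent} if each reduces to the other. The four classes above are closed under $\le$, and so are \AC, \TC, \DLOGTIME-uniform \TC{} and \LOGSPACE.

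\section{Context-Free Languages of Every Complexity}\label{sec:cfl}

A \emph{$k$-marking} of a word $x\in\Sigma^\star$ places $k$ numbered markers on positions of $x$. We view it as a word over $\Sigma\times 2^{\{1,\dots,k\}}$. Let $\copies_k(x)$ list the $|x|^k$ markings of $x$ in lexicographic order of the marker positions, each followed by the letter $\#$. The characterization of \LOGCFL{} by one groupoidal quantifier, without the bit predicate, can be stated as follows.

\begin{theorem}[\cite{lmsv}]\label{thm:lmsv}
For every $A\in\LOGCFL$ there are $k\ge1$, a context-free language $H\subseteq\Delta^\star$, and an $\FO[<]$-definable map $\delta$ from $k$-markings to $\Delta$ with the following property. If $|x|\ge2$ and $\copies_k(x)=y_1\#\cdots y_m\#$, then $x\in A$ iff $\delta(y_1)\cdots\delta(y_m)\in H$.
\end{theorem}

\begin{lemma}\label{lem:copies}
The language $V=\{\copies_k(x):|x|\ge2\}$ is in $\FO[<,+,\times]$, and its complement is context-free.
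\end{lemma}

\begin{proof}
Call a marking \emph{final} if all markers are on the last position. Every other marking $y$ has a lexicographic successor $y^+$. A word belongs to $V$ iff it satisfies these three conditions.
\begin{enumerate}
\item It has the form $y_1\#\cdots y_m\#$, where the $y_i$ are markings of length at least two, $y_1$ has all markers on the first position, and $y_i$ is final exactly for $i=m$.
\item $|y_i|=|y_{i+1}|$ for all $i<m$.
\item For all $i<m$, the words $y_i^+$ and $y_{i+1}$ agree at every position that both have.
\end{enumerate}
The first condition is definable in $\FO[<]$. The letter of $y^+$ at a position $p$ is an $\FO[<]$-definable function of $y$ and $p$. So all three conditions are definable in $\FO[<,+]$.

A failure of the first condition is a regular property. To detect a failure of the second or third, a pushdown automaton guesses $i$ and $p$. It counts up in $y_i$ and down in $y_{i+1}$, and it computes the $p$th letter of $y_i^+$ in its finite control. \qed
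\end{proof}

\begin{theorem}\label{thm:cfl}
Every language in \LOGCFL{} is equivalent to a context-free language.
\end{theorem}

\begin{proof}
Let $A\in\LOGCFL$. We may assume that $A$ is neither finite nor cofinite. Take $k$, $H$ and $\delta$ from Theorem~\ref{thm:lmsv}. Let $R$ consist of the words $y_1\#\cdots y_m\#$ such that all $y_i$ are markings and $\delta(y_1)\cdots\delta(y_m)\in H$. This is the preimage of $H$ under a finite-state transduction, so it is context-free. By Lemma~\ref{lem:copies}, $L=\overline V\cup R$ is context-free as well.

For $|x|\ge2$ we have $x\in A$ iff $\copies_k(x)\in L$. Shorter words can be mapped to fixed instances, so $A\le L$. For the converse, map each word outside $V$ to a fixed member of $A$, and map $\copies_k(x)$ to $x$. This map is definable by Lemma~\ref{lem:copies}, so $L\le A$. \qed
\end{proof}

\section{The Deterministic Case}\label{sec:dcfl}

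This section proves the following theorem.

\begin{theorem}\label{thm:dcfl}
For every $A\in\ALIN$ there is a deterministic context-free language $D\in\U(\ALIN)$ such that $\un(A)\le D$.
\end{theorem}

\subsection{A Machine That Emits Permutations}

We need Barrington's theorem \cite{bar} in the succinct form of Cai and Furst \cite{cf}. We recall the proof in order to make the linear bounds visible.

\begin{lemma}\label{lem:barrington}
Let $A\in\ALIN$. There are a constant $c$ and a linear-time computable map $\sigma\colon\{0,1\}^\star\times\{0,1\}^\star\to S_5$ such that, for all nonempty $u$, the product
\[
\sigma(u,2^{c|u|}-1)\circ\cdots\circ\sigma(u,1)\circ\sigma(u,0)
\]
is the identity if $u\in A$ and a $5$-cycle otherwise. Here the second arguments are written with $c|u|+1$ bits.
\end{lemma}

\begin{proof}
The complement of $A$ is decided by a complete binary tree of NAND gates, of depth $d|u|$, whose leaves are computable in linear time. To each node and each $5$-cycle $\gamma$ we assign a sequence of permutations. Its product will be $\gamma$ if the node is true and the identity otherwise.

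A leaf needs one permutation. At an inner node, choose $5$-cycles $\alpha,\beta$ with commutator $\gamma^{-1}$. Concatenate the sequences for the left child with $\alpha$, the right child with $\beta$, the left child with $\alpha^{-1}$, and the right child with $\beta^{-1}$. Append $\gamma$, and pad with identities to eight times the length used for a child. The $j$th entry at the root is found by running a finite automaton on the octal digits of $j$ and evaluating at most one leaf. Take $c=3d$. \qed
\end{proof}

Fix $A$, $c$ and $\sigma$. We build a deterministic machine $M$ with $r$ stacks. Each stack is stored as a natural number in base $B$, where $B$ is a power of two and the least significant digit is the top. The digit $0$ marks the bottom and is never pushed or removed. The \emph{content} of an arbitrary number is its word of digits from the top down to the first $0$.

An \emph{instruction} $\iota$ has a source state, a target state and an \emph{output} in $S_5$. For each stack $i$ it also has a partial map
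\[
f_{\iota,i}\colon Bz+d_i\longmapsto\alpha_iz+\beta_i\qquad(z\ge0),
\]
where the digit $d_i$ and the integers $\alpha_i\ge1$ and $\beta_i\ge0$ depend only on $\iota$ and $i$. Pushing, popping and testing the top symbol all have this form. For each source state and each tuple of top digits there is at most one instruction. We write $f_\iota$ for the resulting partial map on $r$-tuples. Every $f_{\iota,i}$ is strictly increasing on its domain.

The machine works in \emph{rounds}, each starting in a state $q_0$. In a round it does the following.
\begin{enumerate}
\item It checks that the first stack has a content $u\$j$ with $u,j\in\{0,1\}^+$, and that the other stacks have empty content. Otherwise it halts. (The symbols $0$, $1$ and $\$$ are coded by nonzero digits.)
\item It computes $\sigma(u,j)$, and replaces $j$ by the binary successor $j+1$ of the same length. It halts if there is none.
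\item It empties the other stacks and re-enters $q_0$ by an instruction with output $\sigma(u,j)$.
\end{enumerate}
No other instruction enters $q_0$, and every other instruction outputs the identity. Since two stacks simulate a tape, we can arrange that a round takes $O(|u|+|j|)$ steps.

For $\pi\in S_5$, let $T_\pi(x,x')$ hold if the numbers $x$ and $x'$ have contents $u\$j$ and $u\$j'$ with $|j|=|j'|$ and $j\le j'$, and
\[
\sigma(u,j'-1)\circ\cdots\circ\sigma(u,j)=\pi.
\]
These predicates are in \ALIN. To see this, replace $\sigma(u,i)$ by the identity for $i\notin[j,j')$ and verify the product over all $i<2^{|j|}$. Guess the products of the two halves, and choose one half universally. After $|j|$ such steps, evaluate $\sigma$ once.

\subsection{Strands}

A \emph{strand} is a two-element subset of $\{1,\dots,5\}$. An \emph{arrangement} gives each $h\in\{1,\dots,5\}$ a pile of strands containing $h$, in such a way that each of the ten strands lies on exactly one pile. If $\{g,g'\}$ is on top of the pile of $g$, a \emph{handover} moves it to the top of the pile of $g'$. We call $g$ the \emph{giver} and $g'$ the \emph{taker}.

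\begin{lemma}\label{lem:arrangement}
Any arrangement can be turned into any other by a sequence of handovers that moves every strand at least once.
\end{lemma}

\begin{proof}
Let $g$ hand over all strands on its pile. They land on top of pairwise different piles, so $g$ can take them back in any order. This reorders the pile of $g$ arbitrarily, moves each of its strands, and leaves the other piles as they were.

Any strand can therefore be brought to the top of its pile and handed over. In this way we put all strands on the required piles. Then we reorder each of the five piles. \qed
\end{proof}

Fix an arrangement $\frA$. For $\pi\in S_5$, let $\pi\frA$ be the arrangement in which the pile of $\pi(h)$ is the image under $\pi$ of the pile of $h$ in $\frA$. Fix a sequence $S_\pi$ of handovers that leads from $\pi\frA$ to $\frA$ and moves every strand.

\subsection{The Language}

A \emph{row} is a word $a^{z_1}\#\cdots a^{z_{2r}}\#$ with \emph{fields} $z_1,\dots,z_{2r}\ge0$. Fields $i$ and $2r+1-i$ both stand for stack $i$. The \emph{value} of the row is the tuple
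\[
\bigl(\min(z_i,z_{2r+1-i})\bigr)_{1\le i\le r}.
\]
The row is \emph{symmetric} if $z_i=z_{2r+1-i}$ for all $i$.

The \emph{header}, also called block $0$, consists of ten rows, one for each strand. They appear in a fixed order that lists each pile of $\frA$ from bottom to top. Any other \emph{block} consists of an instruction $\iota$ of $M$, used as a letter, followed by one row for each handover in $S_\pi$, where $\pi$ is the output of $\iota$. Such a row inherits the strand, the giver and the taker of its handover.

A word is \emph{well formed} if it consists of a header and blocks $1,\dots,m$, each followed by any number of padding letters $e$, and its instructions $\iota_1,\dots,\iota_m$ satisfy the following. The source of $\iota_1$ is $q_0$, and the source of each later instruction is the target of the preceding one. A block has boundedly many fields, so well-formedness is definable in $\FO[<]$. Let $\pi_t$ be the output of $\iota_t$.

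Consider a row of strand $P$ in block $t\ge1$. Its \emph{predecessor} is the previous row of $P$ in the same block, if there is one. Otherwise it is the last row of $\pi_t^{-1}(P)$ in block $t-1$. Let the row have fields $z'_k$, and let its predecessor have fields $z_k$. The row is \emph{correct} if, for all $k$,
\[
z'_{2r+1-k}=
\begin{cases}
z_k&\text{if the predecessor is in the same block,}\\
f_{\iota_t,\min(k,\,2r+1-k)}(z_k)&\text{otherwise.}
\end{cases}
\]
An undefined right-hand side makes the row incorrect. The maps $f_{\iota,i}$ are increasing, so they commute with minima. Hence a correct row has the value $v$ of its predecessor in the first case, and the value $f_{\iota_t}(v)$ in the second.

\begin{definition}
For a well-formed word, let $F_t$ be the set of givers of the incorrect rows in block $t$. Put $h_0=1$ and $h_t=\pi_t(h_{t-1})$. The language $D$ consists of the well-formed words such that $h_t\notin F_t$ for $1\le t\le m$, and $h_m=1$.
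\end{definition}

\begin{lemma}\label{lem:dpda}
$D$ is deterministic context-free.
\end{lemma}

\begin{proof}
The automaton checks well-formedness and keeps $h=h_t$ in its finite control. Its pushdown store holds the latest rows of the strands on the pile of $h$, in the order of the pile. This invariant is established while the header is read.

On reading $\iota_t$, the automaton replaces $h$ by $\pi_t(h)$. Renaming the strands by $\pi_t$ preserves the invariant, now for the arrangement $\pi_t\frA$. The automaton then follows $S_{\pi_t}$. It pushes a row if $h$ is the taker, and skips the row if $h$ is neither taker nor giver. If $h$ is the giver, then the predecessor of the row is on top of the store. The automaton pops the predecessor and tests whether the row is correct, rejecting if it is not.

The stored fields come off in reverse order, as the test requires. To verify that a stored field is $Bz+d$ and that the input field is $\alpha z+\beta$, the automaton first pops $d$ symbols and reads $\beta$ letters. Then it repeatedly pops $B$ symbols and reads $\alpha$ letters, until the stored field is exhausted. The next input letter must then be $\#$.

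Thus exactly the rows with giver $h_t$ are tested in block $t$. At the end the automaton checks that $h=1$. \qed
\end{proof}

\subsection{The Circuits}

Fix a well-formed word. Let $V_t$ be the set of values of the last rows of the ten strands in block $t$. A \emph{chain} on $[s,t]$ is a sequence $v_s,\dots,v_t$ with $v_i\in V_i$ for all $i$, and $v_i=f_{\iota_i}(v_{i-1})$ for $s<i\le t$. Together with the states of the instructions, a chain is a run of $M$.

We call $[s,t]$ \emph{linked} if it carries a chain. Every interval $[t,t]$ is linked, and subintervals of linked intervals are linked. We write $\Pi(s,t)=\pi_t\circ\cdots\circ\pi_{s+1}$. An element $g\in\{1,\dots,5\}$ \emph{survives} $[s,t]$ if $\Pi(s,i)(g)\notin F_i$ for all $s<i\le t$.

\begin{lemma}\label{lem:two}
If two different elements survive $[s,t]$, then $[s,t]$ is linked.
\end{lemma}

\begin{proof}
Let $g\ne g'$ survive. Put $P_i=\Pi(s,i)(\{g,g'\})$, and let $v_i$ be the value of the last row of the strand $P_i$ in block $i$.

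Let $s<i\le t$. Every row of $P_i$ in block $i$ has its giver in $P_i$, and $P_i$ is disjoint from $F_i$. So all these rows are correct. There is at least one such row, and the predecessor of the first one is the last row of $P_{i-1}$ in block $i-1$. Hence $v_i=f_{\iota_i}(v_{i-1})$. \qed
\end{proof}

In formulas we refer to a block by its first position. The fields of a block are delimited by boundedly many letters $\#$. So their lengths, the sets $F_t$ and the members of $V_t$ are all definable in $\FO[<,+]$.

\begin{lemma}\label{lem:linked}
The relation ``$[s,t]$ is linked'' is definable in $\FO[<,+]$. On linked intervals, $\Pi(s,t)$ is definable in $\FO[<,+,(T_\pi)_{\pi\in S_5}]$.
\end{lemma}

\begin{proof}
Number the elements of each $V_t$ in lexicographic order. Then $f_{\iota_t}$ induces a partial map $\varphi_t$ on $\{1,\dots,10\}$, from the numbers of $V_{t-1}$ to those of $V_t$. This map is strictly increasing on its domain, and it is a definable function of $t$.

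The strictly increasing partial maps on $\{1,\dots,10\}$ form an aperiodic monoid, since an increasing permutation of a finite set is the identity. By the theorems of Sch\"utzenberger and of McNaughton and Papert (see \cite{str}), the product $\varphi_t\circ\cdots\circ\varphi_{s+1}$ is therefore definable from $s$ and $t$. The interval is linked iff this product is not the empty map. In that case, the chain with the least starting number is definable at every block of the interval.

Call $i$ a \emph{boundary} if $i=0$ or $\iota_i$ has target $q_0$. If $i\ge1$ is not a boundary, then $\pi_i$ is the identity. So if $[s,t]$ contains no boundary, $\Pi(s,t)$ is the identity.

Otherwise let $s'$ and $t'$ be the first and the last boundary in $[s,t]$. Then $\Pi(t',t)$ is the identity. The product $\Pi(s,s')$ is the identity if $s=s'$, and it is the visible permutation $\pi_{s'}$ if $s<s'$. It remains to find $\Pi(s',t')$ when $s'<t'$. Between these two blocks the chain consists of complete rounds of $M$. Hence $\Pi(s',t')$ is the unique $\pi$ with $T_\pi(x,x')$, where $x$ and $x'$ are the first coordinates of the chain at $s'$ and $t'$. \qed
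\end{proof}

\begin{lemma}\label{lem:circuits}
$D\in\FO[<,+,(T_\pi)_{\pi\in S_5}]$. In particular, $D\in\U(\ALIN)$.
\end{lemma}

\begin{proof}
For each block $t$ of a well-formed word we define a candidate $\hat h_t$. Let $s$ be least such that $[s,t]$ is linked.

If $s=0$, put $\hat h_t=\Pi(0,t)(1)$.

If $s>0$, then $\Pi(s-1,i)=\Pi(s,i)\circ\pi_s$ is definable for all $i\in[s,t]$, by Lemma~\ref{lem:linked}. So we can express that an element survives $[s-1,t]$. This interval is not linked, so at most one element $g$ survives it, by Lemma~\ref{lem:two}. Put $\hat h_t=\Pi(s-1,t)(g)$ if $g$ exists, and $\hat h_t=1$ otherwise.

Our sentence states that the word is well formed, that $\hat h_0=\hat h_m=1$, and that
\[
\hat h_t=\pi_t(\hat h_{t-1})\quad\text{and}\quad\hat h_t\notin F_t\qquad(1\le t\le m).
\]
If the sentence holds, then $\hat h_t=h_t$ for all $t$ by induction, so the word is in $D$.

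Conversely, suppose that the word is in $D$. If $s=0$, then $\hat h_t=h_t$ by definition. If $s>0$, then $h_{s-1}$ survives $[s-1,t]$, and again $\hat h_t=h_t$. So the sentence holds. \qed
\end{proof}

\subsection{The Reduction}

\begin{lemma}\label{lem:reduction}
$\un(A)\le D$.
\end{lemma}

\begin{proof}
Let $N$ have binary expansion $1u$. We may assume that $u$ is nonempty. Start $M$ in $q_0$ with $u\$0^{c|u|+1}$ on the first stack and the other stacks empty, and run it for $2^{c|u|}$ rounds.

Write a header whose rows are all the symmetric row for the initial stacks. For each step of the run, write a block with the instruction executed. All rows of this block are the symmetric row for the stacks after the step. Every row is then correct. By Lemma~\ref{lem:barrington}, the resulting word is in $D$ iff $u\in A$, however it is padded.

We choose the padding so that each block can be located directly. A round takes $O(|u|)$ steps, and all stacks are numbers of $O(|u|)$ bits. Choose $\ell$ linear in $|u|$ such that $2^\ell$ exceeds both the number of steps in a round and the length of any block. Reserve one slot of length $2^\ell$ for the header, and one for each pair $(j,\tau)$ with $j<2^{c|u|}$ and $\tau<2^\ell$, in lexicographic order. Slot $(j,\tau)$ holds the block for step $\tau$ of round $j$, if that step exists. All remaining positions hold $e$.

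The word has length $2^{O(|u|)}=N^{O(1)}$. To find one of its letters, read $j$, $\tau$ and the offset from the binary address. The configuration at the start of round $j$ is given explicitly by $u$ and $j$. Simulate $O(|u|)$ steps from there, and compare the offset with boundedly many sums of fields. This takes time $O(|u|)$, so the letter is definable in $\FO[<,+,\times]$. \qed
\end{proof}

Lemmas~\ref{lem:dpda}, \ref{lem:circuits} and~\ref{lem:reduction} together prove Theorem~\ref{thm:dcfl}.

\section{Consequences for the Uniformity Duality}\label{sec:duality}

The first corollary shows that adding multiplication does not restore the duality, with or without majority quantifiers, unless a hierarchy reaches \PSPACE.

\begin{corollary}\label{cor:main}
There is a deterministic context-free language $D\in\AC$ such that
\begin{enumerate}
\item $D\in\FO[<,+,\times]$ implies $\PH=\PSPACE$, and
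\item $D\in\FO{+}\MAJ[<,+,\times]$ implies $\CH=\PSPACE$.
\end{enumerate}
\end{corollary}

\begin{proof}
Polynomial padding of a \PSPACE-complete language gives a \PSPACE-complete language $A\in\ALIN$. Take $D$ from Theorem~\ref{thm:dcfl}. Both logics are closed under $\le$. So the first hypothesis gives $A\in\LinH\subseteq\PH$, and the second gives $A\in\CH$. \qed
\end{proof}

The conclusion of \cite{mtv} asks whether the duality becomes true for the context-free languages when $\arb$ is replaced by a smaller class of predicates. The next corollary determines when this happens.

\begin{corollary}\label{cor:exact}
Let $\mathcal C$ and $\mathcal C'$ be classes closed under $\le$. Then
\[
\mathcal C\cap\CFL\subseteq\mathcal C'\iff\mathcal C\cap\LOGCFL\subseteq\mathcal C'.
\]
Moreover,
\begin{enumerate}
\item $\U(\ALIN)\cap\DCFL\subseteq\FO[<,+,\times]$ iff $\ALIN=\LinH$;
\item $\U(\DSP)\cap\CFL\subseteq\FO[<,+,\times]$ iff $\DSP=\LinH$;
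\item $\U(\NSP)\cap\CFL\subseteq\LOGSPACE$ iff $\NSP=\DSP$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first equivalence is immediate from Theorem~\ref{thm:cfl}. In each of the three items, the equality implies the inclusion, because $\U(\LinH)=\FO[<,+,\times]$ and $\U(\DSP)\subseteq\LOGSPACE$.

Assume the inclusion in item~1, and let $A\in\ALIN$. Theorem~\ref{thm:dcfl} gives $\un(A)\in\FO[<,+,\times]$, so $A\in\LinH$.

For items 2 and~3, let $A\in\mathcal K$, where $\mathcal K$ is \DSP{} or \NSP, respectively. Then $\un(A)\in\U(\mathcal K)\cap\LOGCFL$, since $\cls{NL}\subseteq\LOGCFL$. By the first equivalence, $\un(A)$ lies in $\FO[<,+,\times]$ or in \LOGSPACE, respectively. Hence $A\in\LinH$ in item~2, and $A\in\DSP$ in item~3. \qed
\end{proof}

By item~3, even a logspace algorithm for every context-free language in \AC{} would show that the context-sensitive languages are deterministic.

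\section{Limits of the Negative Results}\label{sec:limits}

By Corollary~\ref{cor:exact}, proving unconditionally that one of our languages $D$ is not uniform would separate \LinH{} from \ALIN. A similar obstacle applies to any other construction. The argument is an exhaustive search for circuits, as in \cite[Section~6]{mtv}.

\begin{proposition}
If $\AC\cap\cls{P}\not\subseteq\FO[<,+,\times]$, then $\mathrm{E}^{\Sigma_2^p}\ne\LinH$.
\end{proposition}

\begin{proof}
Let $L\in\cls{P}$ have circuits of depth $d$ and size $n^k$. The lexicographically first correct circuit with these bounds can be found by prefix search, in time polynomial in $n$ with a $\Sigma_2^p$ oracle. Its description is therefore a numerical predicate whose binary encoding is in $\mathrm{E}^{\Sigma_2^p}$. A first-order sentence with this predicate evaluates the circuit. Thus $\mathrm{E}^{\Sigma_2^p}=\LinH$ implies $L\in\U(\LinH)$. \qed
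\end{proof}

The letter $e$ may occur only between the blocks of $D$. It cannot be made a neutral letter, because the Crane Beach property holds for \DCFL. This follows quickly from a theorem of Jan\v{c}ar and \v{S}\'{\i}ma.

\begin{proposition}
Every deterministic context-free language in \AC{} that has a neutral letter is definable in $\FO[<]$.
\end{proposition}

\begin{proof}
Suppose that such a language $L$ is not regular. By \cite{js}, there are nonempty words $v,x,w,y,z$ and a language $L'\in\{L,\overline L\}$ such that, for all $m\ge0$ and $k>0$,
\[
\bigl(vx^mwy^{k-1}z\notin L'\ \text{ and }\ vx^mwy^kz\in L'\bigr)\iff m=k.
\]
Given two bit strings, replace each $1$ by $x$ in the first and by $y$ in the second. Replace each $0$ by the same number of neutral letters as a $1$ would receive. Two queries to $L$ then decide whether the strings have equally many ones, which is impossible in \AC{} \cite{fss}. So $L$ is regular, and regular languages in \AC{} with a neutral letter are in $\FO[<]$ \cite{bcst}. \qed
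\end{proof}

\section{Conclusion}\label{sec:conclusion}

Intersecting \AC{} with the regular languages removes all non-uniformity. Intersecting it with the context-free languages removes, up to reductions, no more than intersecting it with \LOGCFL. Even the deterministic context-free languages in \AC{} can encode every \ALOGTIME{} numerical predicate. So a characterization of $\AC\cap\DCFL$ that yields \DLOGTIME-uniform circuits, as the known ones for regular and visibly counter languages do, would prove $\PH=\PSPACE$.

Our automaton makes essential use of stack operations that depend on a hidden state, and it stores several numbers at once. The construction therefore does not apply to visibly pushdown languages or to deterministic one-counter languages. We do not know whether either class imposes uniformity on \AC. Nor do we know whether the \ALOGTIME{} numerical predicates suffice for all of $\AC\cap\DCFL$. A positive answer would give a full duality for the deterministic context-free languages, and Theorem~\ref{thm:dcfl} shows that no weaker predicates could do so.

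\begin{thebibliography}{99}

\bibitem{ag} E.~Allender and V.~Gore. Rudimentary reductions revisited. \emph{Inform. Process. Lett.} 40, 1991.

\bibitem{bar} D.~A.~Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.} 38, 1989.

\bibitem{bcst} D.~A.~M.~Barrington, K.~Compton, H.~Straubing and D.~Th\'erien. Regular languages in $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.} 44, 1992.

\bibitem{bilst} D.~A.~M.~Barrington, N.~Immerman, C.~Lautemann, N.~Schweikardt and D.~Th\'erien. First-order expressibility of languages with neutral letters or: The Crane Beach conjecture. \emph{J. Comput. Syst. Sci.} 70, 2005.

\bibitem{bis} D.~A.~M.~Barrington, N.~Immerman and H.~Straubing. On uniformity within $\mathrm{NC}^1$. \emph{J. Comput. Syst. Sci.} 41, 1990.

\bibitem{book} R.~V.~Book. Tally languages and complexity classes. \emph{Inform. and Control} 26, 1974.

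\bibitem{cf} J.-Y.~Cai and M.~Furst. PSPACE survives constant-width bottlenecks. \emph{Int. J. Found. Comput. Sci.} 2, 1991.

\bibitem{fss} M.~Furst, J.~B.~Saxe and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Math. Systems Theory} 17, 1984.

\bibitem{gg} S.~G\"oller and N.~Grosshans. The $\mathrm{AC}^0$-complexity of visibly pushdown languages. \emph{Log. Methods Comput. Sci.} 22(3), 2026. arXiv:2302.13116.

\bibitem{har} J.~Hartmanis. Context-free languages and Turing machine computations. \emph{Proc. Sympos. Appl. Math.} 19, 1967.

\bibitem{ijr} O.~H.~Ibarra, T.~Jiang and B.~Ravikumar. Some subclasses of context-free languages in $\mathrm{NC}^1$. \emph{Inform. Process. Lett.} 29, 1988.

\bibitem{js} P.~Jan\v{c}ar and J.~\v{S}\'{\i}ma. The simplest non-regular deterministic context-free language. In \emph{Proc. MFCS}, 2021.

\bibitem{kll} A.~Krebs, K.-J.~Lange and M.~Ludwig. Visibly counter languages and constant depth circuits. In \emph{Proc. STACS}, 2015.

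\bibitem{lmsv} C.~Lautemann, P.~McKenzie, T.~Schwentick and H.~Vollmer. The descriptive complexity approach to LOGCFL. \emph{J. Comput. Syst. Sci.} 62, 2001. arXiv:cs/9809114.

\bibitem{mtv} P.~McKenzie, M.~Thomas and H.~Vollmer. Extensional uniformity for Boolean circuits. arXiv preprint, May 2008; \emph{SIAM J. Comput.} 39, 2010.

\bibitem{str} H.~Straubing. \emph{Finite Automata, Formal Logic, and Circuit Complexity}. Birkh\"auser, 1994.

\bibitem{wra} C.~Wrathall. Rudimentary predicates and relative computation. \emph{SIAM J. Comput.} 7, 1978.

\end{thebibliography}

\end{document}
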